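\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{D}[theo]{Definition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The MHD system in the optimal range of critical spaces]
{The inhomogeneous MHD system in critical spaces: large densities and the optimal range of exponents}
\author{Claude}
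\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible MHD system in $\R^N$, $N\ge2$, with variable density, viscosity and conductivity, for data in $\dot B^{N/p_1}_{p_1,1}\times\dot B^{N/p_2-1}_{p_2,1}\times\dot B^{N/p_2-1}_{p_2,1}$. Under the sole condition $\frac1{p_1}+\frac1{p_2}>\frac1N$, and for arbitrarily large variations of the density away from vacuum, the unforced system has a unique local solution. It is global if the velocity and the magnetic field are small. For all other exponents existence fails, but it is restored, together with uniqueness, if one prescribes the momentum instead of the velocity. Existence also holds for every critical external force. For such forces we show that uniqueness can fail when $\frac1{p_1}+\frac1{p_2}<\frac2N$, so that the uniqueness condition of Abidi and Paicu is sharp.
\end{abstract}

\maketitle

\section{Introduction.}

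We consider a conducting incompressible fluid in $\R^N$, $N\ge2$, whose density $\rho$, velocity $u$ and magnetic field $B$ satisfy
$$
{\rm(MHD)}\quad\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv\big(\mu(\rho)D_1u\big)+\nabla\Pi=\rho f+\dv(B\otimes B),\\
&\partial_tB-\dv\big(\eta(\rho)D_\kappa B\big)+\nabla\Pi'=B\cdot\nabla u-u\cdot\nabla B,\\
&\dv u=\dv B=0,\qquad(\rho,u,B)_{|t=0}=(\rho_0,u_0,B_0).
\end{aligned}\right.
$$
Here $(Dw)_{ij}=\partial_jw^i$, $D_\kappa w=Dw+\kappa\,{}^t\!Dw$, and the divergence of a matrix is taken along its rows. The magnetic pressure is included in $\Pi$. The viscosity $\mu$ and the resistivity $\eta$ (the inverse of the conductivity) are smooth positive functions on $(0,\infty)$.

We allow $\kappa=-1$ and $\kappa=0$. The first value gives the physical operator $\operatorname{curl}(\eta\operatorname{curl}B)$, and then $\nabla\Pi'=0$. The second gives the operator used in \cite{AP}. When $\eta$ is not constant, that operator does not preserve the constraint $\dv B=0$, which is why we include the multiplier $\nabla\Pi'$.

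The homogeneous system was solved by Duvaut and Lions \cite{DL}, and finite energy weak solutions of (MHD) were built by Gerbeau and Le Bris \cite{GL}. We work in the scaling invariant Besov spaces
$$
\cA_r=\dot B^{\frac Nr}_{r,1}(\R^N),\qquad \cZ_r=\dot B^{\frac Nr-1}_{r,1}(\R^N),
$$
which increase with $r$, and we put $a=\frac1\rho-1$. Extending a result of Abidi and Hmidi \cite{AH}, Abidi and Paicu proved the following theorem (we omit their bound on the pressure).

\begin{theo}[\cite{AP}]\label{thAP}
Let $1<p_1\le p_2<\infty$, $\frac1{p_1}\le\frac1{p_2}+\frac1N$ and $\frac1{p_1}+\frac1{p_2}>\frac1N$. Let $a_0$ be small in $\cA_{p_1}$, let $u_0,B_0\in\cZ_{p_2}$ be divergence free, and let $f\in L^1_{loc}(\R_+;\cZ_{p_2})$ have its gradient part in $L^2_{loc}(\R_+;\dot B^{N/p_2-2}_{p_2,1})$. Then there is a local solution with
$$
a\in C_b([0,T);\cA_{p_1}),\qquad u,B\in C_b([0,T);\cZ_{p_2})\cap L^1(0,T;\dot B^{N/p_2+1}_{p_2,1}).
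$$
It is global if $u_0$, $B_0$, $f$ are small, and unique if $\frac1{p_1}+\frac1{p_2}\ge\frac2N$.
\end{theo}

Most of the later progress concerns the case $B=f=0$. For constant viscosity and a density close to a constant, Danchin and Mucha \cite{DM} obtained uniqueness for $p_2<2N$ by using Lagrangian coordinates. Large densities were treated in dimension three, still with constant viscosity, by Abidi, Gui and Zhang \cite{AGZ1}, Zhai and Yin \cite{ZY} (who also consider MHD) and Xu \cite{Xu}. For variable viscosity and large density in $\R^3$, Burtea \cite{Bu} proved local well-posedness when $p_1=p_2\in(\frac65,4)$. Niu and Wang \cite{NW} obtained global solutions in part of the region $p_1\le2$, $p_2\le\frac92$, under the non-critical assumptions $\nabla\mu(\rho_0)\in L^r$, $r>3$, and $u_0\in\dot H^{-2\delta}$, $\frac12<\delta<\frac34$.

Other functional settings have been studied as well. For (MHD) in $\R^3$ with bounded density and small data in $\dot H^{1/2}$, global existence is proved in \cite{AGZ2} when $\mu(\rho_0)$ and $\eta(\rho_0)$ are close to constants, with uniqueness for constant viscosity and data in $\cZ_2$. For $B=0$, constant viscosity and a density close to $1$, Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ} construct global solutions when the projected momentum is small in $\dot B^{3/p-1}_{p,\infty}$. See \cite{HN} for velocities in $L^2\cap BMO^{-1}$. In the negative direction, Wan \cite{Wa} proved norm inflation for $N=3$ when one exponent equals $6$ and the other is larger.

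Our purpose is to remove the smallness of $a_0$ from Theorem \ref{thAP} and to find out which of its conditions on $(p_1,p_2)$ are necessary. Let $\cP$ be the Leray projector and $\cQ=I-\cP$. For $N<p<\infty$ we set
$$
E_p(T)=\big\{u\in L^2(0,T;L^p\cap\cA_p)\ :\ \nabla u\in L^1(0,T;\cA_p)\big\}.
$$
These spaces increase with $p$. By interpolation, if $T<\infty$ and $p\ge p_2$, they contain the fields $u,B$ of Theorem \ref{thAP}.

\begin{D}
A \emph{strong solution} on $[0,T]$ is a triple $(\rho,u,B)$ such that $u,B$ are divergence free and belong to $E_p(T)$ for some $p$, the density $\rho$ is transported from $\rho_0$ by the flow of $u$, and for almost every $t$
\begin{equation}\label{sol}
\begin{aligned}
\cP(\rho u)(t)&=m_0+\int_0^t\cP\Big(\dv\big(\mu(\rho)D_1u-\rho u\otimes u+B\otimes B\big)+\rho f\Big)ds,\\
B(t)&=B_0+\int_0^t\cP\dv\big(\eta(\rho)D_\kappa B-B\otimes u+u\otimes B\big)ds,
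\end{aligned}
\end{equation}
where $m_0=\cP(\rho_0u_0)$. The solution is \emph{global} if this holds for every finite $T$.
\end{D}

On the density we only assume that, for some arbitrarily large $\Lambda\ge1$,
\begin{equation}\label{dens}
\Lambda^{-1}\le\rho_0\le\Lambda,\qquad a_0\in\cA_{p_1},\qquad\|a_0\|_{\cA_{p_1}}\le\Lambda.
\end{equation}

\begin{theo}\label{main}
Let $1<p_1,p_2<\infty$ satisfy $\frac1{p_1}+\frac1{p_2}>\frac1N$. Assume \eqref{dens}, let $u_0,B_0\in\cZ_{p_2}$ be divergence free, and let $f\in L^1_{loc}([0,\infty);\cZ_{p_2})$.
\begin{enumerate}
\item[(i)] There is a strong solution on some interval $[0,T]$, $T>0$.
\item[(ii)] There is $c=c(N,p_1,p_2,\mu,\eta,\Lambda)>0$ such that a global strong solution exists whenever
$$\|u_0\|_{\cZ_{p_2}}+\|B_0\|_{\cZ_{p_2}}+\|f\|_{L^1(\R_+;\cZ_{p_2})}\le c.$$
\item[(iii)] If $\sqrt t\,f\in L^1_{loc}([0,\infty);\cA_{p_2})$, in particular if $f=0$, there is at most one strong solution on any interval $[0,T]$.
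\item[(iv)] If $p_1\le p_2$, the solutions constructed in {\rm(i)} and in {\rm(ii)} (where $T=\infty$) satisfy $u(0)=u_0$ and
$$
u,B\in C_b([0,T);\cZ_{p_2}),\qquad \partial_tu,\ \partial_tB,\ \nabla^2u,\ \nabla^2B,\ \nabla\Pi\in L^1(0,T;\cZ_{p_2}).
$$
If also $\frac1{p_1}\le\frac1{p_2}+\frac1N$, then $a\in C_b([0,T);\cA_{p_1})$.
\end{enumerate}
\end{theo}

The condition on the exponents disappears if the momentum is taken as the datum.

\begin{theo}\label{mom}
Let $1<p_1,p_2<\infty$ be arbitrary and let $f=0$. Assume \eqref{dens} and let $m_0,B_0\in\cZ_{p_2}$ be divergence free. Then {\rm(i)}, {\rm(ii)} and {\rm(iii)} hold for \eqref{sol}, with $m_0$ in place of $u_0$ in {\rm(ii)}.
\end{theo}

In Theorem \ref{main}, neither the condition on the exponents nor the assumption on $f$ in (iii) can be dropped.

\begin{theo}\label{sharp}
Let $1<p_1,p_2<\infty$ and $B_0=0$.
\begin{enumerate}
\item[(i)] Let $\frac1{p_1}+\frac1{p_2}\le\frac1N$, $1<\ell<N$ and $f=0$. There are arbitrarily small $a_0\in\cA_{p_1}$ and $u_0\in\cZ_{p_2}\cap L^\ell$, with $\dv u_0=0$, for which no strong solution exists on any interval $[0,T]$.
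\item[(ii)] Let $p_1\le p_2$, $\frac1N<\frac1{p_1}+\frac1{p_2}<\frac2N$ and $u_0=0$. There are arbitrarily small $T>0$, $a_0\in\cA_{p_1}$ and $f\in L^\infty(0,T;\cZ_{p_2}\cap\dot B^{N/p_2-2}_{p_2,1})$ for which {\rm(MHD)} has two distinct strong solutions on $[0,T]$. Both have the regularity stated in Theorem \ref{main}\,{\rm(iv)}.
\end{enumerate}
\end{theo}

The proof of Theorem \ref{main} has two ingredients. The first is a global in time estimate for the Stokes system with large variable density and viscosity. It is of Da Prato--Grisvard type \cite{DG}; for constant viscosity, compare \cite{Xu}. The second is a Lagrangian formulation. Unlike \cite{DM,Bu}, we do not estimate the pressure or the time derivative of the velocity in the fixed point argument, since this is what restricts the exponents. We eliminate the pressure by a change of test functions, and we control a fractional time derivative in $L^p$, where every bounded function is a multiplier.

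\begin{rk}
Let $\rho_0\in1+\mathcal S(\R^3)$ be any positive density and let $\phi\in\mathcal S(\R^3)$. Fields of the form $\eps^{-\alpha}\sin(x_3/\eps)(-\partial_2\phi,\partial_1\phi,0)$ have norm $O(\eps^{1-\alpha-3/p_2})$ in $\cZ_{p_2}$ for $p_2>3$. Hence, for every $\alpha<1$ and small $\eps$, such data $u_0,B_0$ generate a unique global solution of the unforced system.
\end{rk}

\begin{rk}
One case is not treated here: uniqueness when $\frac1{p_1}+\frac1{p_2}\ge\frac2N$ and $f$ is merely in $L^1(\cZ_{p_2})$. There we add nothing to Theorem \ref{thAP}, which covers small $a_0$. Also, our densities are continuous, so the results on bounded densities quoted above are not contained in ours.
\end{rk}

\begin{rk}
As in Albritton, Bru\'e and Colombo \cite{ABC}, the force in Theorem \ref{sharp}\,(ii) is designed to create an instability. The mechanism is different: it is a resonance between oscillations of $\rho_0$ and of $f$, and both velocities are small in $L^1(0,T;\mathrm{Lip})$.
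\end{rk}

\section{Preliminaries.}

\subsection{Notation.}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$ and $L^r_T(Y)$ for $L^r(0,T;Y)$. The subscript $\df$ denotes a subspace of divergence free fields. The letter $p$ always denotes an exponent in $(N,\infty)$, and
$$
\theta=\frac Np\in(0,1),\qquad\gamma=\frac{1+\theta}2\in\Big(\frac12,1\Big),\qquad\cA=\cA_p,\qquad\cZ=\cZ_p.
$$
A Mikhlin multiplier is a Fourier multiplier $\Psi$ whose symbol satisfies $|\partial^\alpha\Psi(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$. The constants implicit in $\lesssim$ never depend on $T$.

\subsection{Littlewood--Paley theory.}
Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous dyadic blocks, so that $\|h\|_{\dot B^s_{r,1}}=\sum_j2^{js}\|\Delta_jh\|_r$. We use Bernstein's inequalities and the following standard facts freely (see \cite{BCD}). The space $\cA_r$ is an algebra of continuous functions vanishing at infinity. It is stable under left composition with smooth functions vanishing at $0$. For $N<r<\infty$,
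$$
\cA_r=(L^r,\dot W^{1,r})_{N/r,1},\qquad\cZ_r=(\dot W^{-1,r},L^r)_{N/r,1},\qquad L^1\cap L^r\subset\cZ_r .
$$
Let $\psi\in C_c^\infty(\R^N\setminus\{0\})$ and $\frac1s=\frac1\ell+\frac1r$. By \cite[Lemma 2.97]{BCD},
\begin{equation}\label{c1}
\|[\psi(2^{-j}D),a]h\|_s\lesssim2^{-j}\|\nabla a\|_\ell\|h\|_r .
\end{equation}
Consequently, if $\Psi$ is a Mikhlin multiplier and $1<s<\infty$, then
\begin{equation}\label{c2}
\|[\Psi,\Delta_ka]\Delta_jh\|_s\lesssim\min(1,2^{k-j})\|\Delta_ka\|_\ell\|\Delta_jh\|_r .
\end{equation}
Indeed, for $j\ge k+5$ one may cut $\Psi$ off to an annulus of size $2^j$, and otherwise the two terms of the commutator are bounded separately.

The next estimates are of a classical type. We include their short proof.

\begin{prop}\label{prod}
{\rm(i)} If $q,r<\infty$, $r>N$ and $\frac1q+\frac1r>\frac1N$, then $\|ah\|_{\cZ_r}\lesssim\|a\|_{\cA_q}\|h\|_{\cZ_r}$.

{\rm(ii)} Let $1<s\le r<\infty$ and $\frac1\ell:=\frac1s-\frac1r<\frac1N<\frac1s+\frac1r$. For $e\in\{0,1\}$,
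$$
\sum_j2^{j(\frac Ns-e)}\|[\psi(2^{-j}D),a]h\|_s\lesssim\|a\|_{\cA_s}\|h\|_{\dot B^{N/r-e}_{r,1}} .
$$

{\rm(iii)} If moreover $\ell\ge r$, then $\|uv\|_{\cA_s}\lesssim\|u\|_{\cZ_r}\|\nabla v\|_{\cA_r}+\|v\|_{\cZ_r}\|\nabla u\|_{\cA_r}$.
\end{prop}

\begin{proof}
All third indices equal $1$, so it suffices to treat one pair of normalized blocks $a_k=\Delta_ka$, $h_l=\Delta_lh$.

(i) We may assume $q>N$, $\|a_k\|_q=2^{-kN/q}$ and $\|h_l\|_r=2^{l(1-N/r)}$. If $k\le l-5$, the product has frequencies of size $2^l$ and we use $\|a_k\|_\infty\lesssim1$. Otherwise its frequencies are $O(2^k)$. With $\frac1t=\frac1q+\frac1r\in(\frac1N,1)$ we get
$$\|a_kh_l\|_{\cZ_r}\lesssim2^{k(N/t-1)}\|a_kh_l\|_t\le2^{(l-k)(1-N/r)}\lesssim1 .$$

(ii) Let $\|a_k\|_s=2^{-kN/s}$ and $\|h_l\|_r=2^{l(e-N/r)}$. If $k\le l-5$, only $j=l+O(1)$ contributes, and \eqref{c1} gives the bound $C2^{(k-l)(1-N/\ell)}$. Let $k>l-5$. The terms $a_k\psi(2^{-j}D)h_l$ contribute at most $C2^{(l-k)N/s}$, since $\|h_l\|_\infty\lesssim2^{le}$. It remains to bound $a_kh_l$ in $\dot B^{N/s-e}_{s,1}$. If $k\ge l+5$, its frequencies have size $2^k$ and its norm is $O(2^{(l-k)e})$. If $|k-l|<5$, put $\frac1t=\min(1,\frac1s+\frac1r)$. Then $\|a_kh_l\|_t\lesssim2^{k(e-N/t)}$, and Bernstein's inequality concludes because $N/t>e$.

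(iii) By symmetry let $k\le l$. Then
$$
\|u_kv_l\|_{\cA_s}\lesssim2^{lN/s}\|u_k\|_\ell\|v_l\|_r\lesssim2^{(k-l)(1-N/\ell)}\,2^{k(N/r-1)}\|u_k\|_r\,2^{l(N/r+1)}\|v_l\|_r.\qedhere
$$
\end{proof}

\begin{lem}\label{refined}
For every Mikhlin multiplier $\Psi$ and every integer $L\ge0$,
$$
\|[\Psi,a]h\|_p\lesssim\|a\|_\cA\Big(2^{-L}\|h\|_p+2^{L\theta}\sup_j2^{-j\theta}\|\Delta_jh\|_\infty\Big).
$$
\end{lem}

\begin{proof}
Use \eqref{c2} with $(\ell,r)=(\infty,p)$ when $j\ge k+L$ and with $(\ell,r)=(p,\infty)$ when $j<k+L$. Sum over $j$, then over $k$.
\end{proof}

\subsection{Fractional regularity in time.}
For $w:\R\to L^p$ we put
$$
[w]=\iint_{\R^2}\frac{\|w(t)-w(s)\|_p}{|t-s|^{1+\gamma}}\,ds\,dt,\qquad[w]_T=[1_{(0,T)}w].
$$

\begin{lem}\label{time}
Assume that $[w]<\infty$ and that the sets $\{t:\|w(t)\|_p>\lambda\}$, $\lambda>0$, have finite measure. Then, uniformly over intervals $I$,
$$\|w\|_{L^{1/(1-\gamma)}(\R;L^p)}+[1_Iw]\lesssim[w],$$
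and $[w]_T\to0$ as $T\to0$. If $\Theta\in W^{1,1}(0,T;\cL(L^p))$ and $\Theta(0)=0$, then
\begin{equation}\label{mult}
[\Theta w]_T\lesssim\|\Theta'\|_{L^1_T(\cL(L^p))}[w]_T .
\end{equation}
\end{lem}

\begin{proof}
Let $g(t)=\|w(t)\|_p$ and $\mathfrak n(g)=\int_0^\infty|\{g>\lambda\}|^{1-\gamma}d\lambda$. A set $E$ of finite measure satisfies $\int_{\R\setminus E}|t-s|^{-1-\gamma}ds\gtrsim|E|^{-\gamma}$ for all $t$. Writing $g=\int_0^\infty1_{\{g>\lambda\}}d\lambda$, we obtain
$$
\|g\|_{L^{1/(1-\gamma)}}+\sup_\tau\int|t-\tau|^{-\gamma}g(t)\,dt\lesssim\mathfrak n(g)\lesssim[w].
$$
Hence $[1_Iw]$ is at most $C\mathfrak n(1_Ig)$ plus the part of the integral $[w]$ over $I\times I$. This gives the bound on $[1_Iw]$, and the limit follows by dominated convergence. Finally, \eqref{mult} follows from $\Theta w=\int_0^T\Theta'(\tau)1_{(\tau,T)}w\,d\tau$ on $(0,T)$.
\end{proof}

For $T<\infty$ we use the complete norm
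$$
|w|_T=\|\nabla w\|_{L^1_T(\cA)}+[w]_T .
$$
Since $\|w\|_\cA\lesssim\|w\|_p^{1/(1+\theta)}\|\nabla w\|_\cA^{\theta/(1+\theta)}$ and $\frac1{1-\gamma}=\frac2{1-\theta}>2$, H\"older's inequality shows that $|w|_T<\infty$ implies
\begin{equation}\label{L2}
w\in E_p(T),\qquad\|w\|_{L^2_T(\cA)}\lesssim|w|_T .
\end{equation}
Note also that $E_p(T)\subset L^1_T(W^{1,p})$.

\section{Estimates for the transport and Stokes equations.}

\subsection{Transport and changes of variables.}
We first recall the usual transport estimate (\cite[Proposition 3.1]{AP}, \cite[Chapter 3]{BCD}).

\begin{prop}\label{transp}
Let $\frac1s\le\frac1r+\frac1N$, $\dv u=0$, $\nabla u\in L^1_T(\cA_r)$ and $a_0\in\cA_s$. The solution of $\partial_ta+u\cdot\nabla a=0$, $a(0)=a_0$, is continuous with values in $\cA_s$, and
$\|a\|_{L^\infty_T(\cA_s)}\le\|a_0\|_{\cA_s}\exp(C\|\nabla u\|_{L^1_T(\cA_r)})$.
\end{prop}

We call a map $X:\R^N\to\R^N$ \emph{admissible} if it preserves the measure and $\|DX-I\|_\infty\le\frac12$.

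\begin{lem}\label{comp}
Let $N<r<\infty$. Composition with an admissible map, or with its inverse, is uniformly bounded on $\cA_r$ and on $\cZ_r$. If admissible maps $X_n$ converge to $X$ locally uniformly and $g\in\cZ_r$, then $g\circ X_n\to g\circ X$ in $\cZ_r$. If $X$ and $X+\xi$ are admissible, then
\begin{equation}\label{diff}
\|g\circ(X+\xi)-g\circ X\|_{\cZ_r}\lesssim\|\xi\|_\infty\|g\|_{\cA_r}+\|\nabla\xi\|_\infty\|g\|_{\cZ_r}.
\end{equation}
\end{lem}

\begin{proof}
Composition with a bi-Lipschitz map $Y$ is bounded on all the spaces $L^s$ and $\dot W^{1,s}$, hence on $\cA_r$. By duality and interpolation, $P_Yg=\det(DY)\,g\circ Y$ is bounded on $\cZ_r$. For $g\in C_c^\infty$ the convergence holds in $L^1\cap L^r$, and the general case follows by density.

Let $Y_s=X+s\xi$ and $\xi_s=\xi\circ Y_s^{-1}$, $0\le s\le1$. Differentiating $\langle P_{Y_s}g,\phi\rangle=\langle g,\phi\circ Y_s^{-1}\rangle$ gives $\partial_sP_{Y_s}g=P_{Y_s}\dv(g\xi_s)$. Now \eqref{diff} follows from
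$$
\|g\xi_s\|_{\cA_r}\lesssim\sum_j2^{jN/r}\big(\|\xi_s\Delta_jg\|_r+2^{-j}\|\nabla(\xi_s\Delta_jg)\|_r\big).\qedhere
$$
\end{proof}

\subsection{The stationary Stokes problem.}
Let $\mathcal C(\Lambda)$ be the set of $c\in\R+\cA$ such that $\Lambda^{-1}\le c\le\Lambda$ and $\sum_j2^{j\theta}\|\Delta_jc\|_p\le\Lambda$. It is convex and invariant under translations and dyadic dilations. Its elements satisfy $\|c(\cdot+y)-c\|_p\lesssim|y|^\theta$, so every sequence in $\mathcal C(\Lambda)$ has a subsequence converging almost everywhere. The limit belongs to $\mathcal C(\Lambda)$, by Fatou's lemma and because a bounded polynomial is constant.

For $\varrho,\nu\in\mathcal C(\Lambda)$ and $\kappa\in\{-1,0,1\}$ we set
$$
Mw=\cP(\varrho w),\qquad Kw=-\cP\dv(\nu D_\kappa w).
$$
In the rest of this section, constants depend only on $N$, $\Lambda$ and the exponents.

\begin{prop}\label{resolv}
There is $\vartheta\in(\frac\pi2,\pi)$ such that, for $\lambda\ne0$ with $|\arg\lambda|\le\vartheta$, the operator $\lambda M+K:W^{1,p}_\df\to W^{-1,p}_\df$ has an inverse $R(\lambda)$, and
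\begin{equation}\label{res}
|\lambda|^{1/2}\|R(\lambda)g\|_p+\|\nabla R(\lambda)g\|_p\lesssim\min\big(|\lambda|^{-1/2}\|g\|_p,\ \|g\|_{\dot W^{-1,p}}\big).
\end{equation}
Moreover, $K:\dot W^{1,p}_\df\to\dot W^{-1,p}_\df$ and $M:L^p_\df\to L^p_\df$ have uniformly bounded inverses, and $M^{-1}\cP$ is uniformly bounded on $L^r$ for $p'\le r\le p$.
\end{prop}

\begin{proof}
We combine the commutator method of Chiarenza, Frasca and Longo \cite{CFL} with a concentration argument in the spirit of G\'erard \cite{Ge}. Let $\alpha\in[0,1]$, $\beta=1-\alpha$, $|z|=1$, $|\arg z|\le\vartheta$, and
$$
J=(\alpha-\beta\Delta)^{-1/2},\qquad L=J(\alpha zM+\beta K)J,\qquad L_0=(\alpha z\varrho-\beta\nu\Delta)J^2 .
$$
These operators involve $J$ only through $\sqrt\alpha J$ and $\sqrt\beta\,\nabla J$, which are Mikhlin multipliers uniformly in $\alpha$. Moving $\varrho$ and $\nu$ to the left, we find $L=L_0+\mathcal R$ on $L^p_\df$. Here $\mathcal R$ is a finite sum of terms $[\Psi,\varrho]\Psi'$ and $[\Psi,\nu]\Psi'$, with $\Psi,\Psi'$ in a bounded family of Mikhlin multipliers. We shall prove that $L$ has a uniformly bounded inverse on $L^p_\df$.

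\emph{Step 1: $L_0$ is uniformly invertible on $L^p$ and on $L^2\cap L^p$.} This is clear if $\alpha\beta=0$. Otherwise let $r\in\{2,p\}$, let $h\in L^r$ be scalar, and let $g=J^2h\in W^{2,r}$. Then
$$\alpha z\frac\varrho\nu g-\beta\Delta g=\nu^{-1}L_0h.$$
Integration by parts shows that $-\int\Delta g\,|g|^{r-2}\bar g$ lies in a sector $|\arg|\le\vartheta_p<\frac\pi2$. Fix $\vartheta\in(\frac\pi2,\pi-\vartheta_p)$. Multiplying the equation by $|g|^{r-2}\bar g$ then gives $\alpha\|g\|_r\lesssim\|L_0h\|_r$. The equation gives the same bound for $\beta\|\Delta g\|_r$, so $\|h\|_r\lesssim\|L_0h\|_r$. Invertibility follows by the method of continuity, starting from $\varrho=\nu=1$.

\emph{Step 2: if $h\in L^p_\df$ and $Lh\in L^2$, then $h\in L^2$.} Write each of $\varrho,\nu$ as the sum of a constant, a function in $C_c$ and a uniformly small function. Accordingly $\mathcal R=\mathcal R'+\mathcal R''$, where $\mathcal R'$ maps $L^p$ into $L^2\cap L^p$ and $\mathcal R''$ is small on $L^2$ and on $L^p$. Then $L_0+\mathcal R''$ is invertible on $L^p$ and on $L^2\cap L^p$. Since $(L_0+\mathcal R'')h=Lh-\mathcal R'h\in L^2\cap L^p$, the claim follows.

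Now $D_\kappa w:D\bar w\ge0$ pointwise, and its integral is $\|\nabla w\|_2^2$ when $\dv w=0$. Hence $|\int Lh\cdot\bar h|\gtrsim\|h\|_2^2$ on $L^2_\df$. Therefore $L$ is injective on $L^p_\df$.

\emph{Step 3: $\|h\|_p\lesssim\|Lh\|_p$ uniformly.} If not, there are operators $L_n$ of the above form and $h_n\in L^p_\df$ with $\|h_n\|_p=1$ and $\|L_nh_n\|_p\to0$. By Step 1 and Lemma \ref{refined},
$$
1\le C\|L_nh_n\|_p+\tfrac12+C\sup_j2^{-j\theta}\|\Delta_jh_n\|_\infty .
$$
So for large $n$ there are $j_n,x_n$ with $2^{-j_n\theta}|\Delta_{j_n}h_n(x_n)|\ge c>0$. Conjugation by the $L^p$ isometry $h\mapsto2^{-j_n\theta}h(x_n+2^{-j_n}\cdot)$ preserves our family of operators. We may thus assume $j_n=0$ and $x_n=0$.

Along a subsequence, $h_n\rightharpoonup h\ne0$ in $L^p$, the parameters $\alpha_n,z_n$ converge, and $\varrho_n,\nu_n$ converge almost everywhere to elements of $\mathcal C(\Lambda)$. Let $L$ be the limiting operator. The transposes of $L_n$ converge strongly on $L^{p'}$ to the transpose of $L$, because each of their factors does. Hence $Lh=0$, which contradicts Step 2.

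\emph{Conclusion.} By the method of continuity, $L$ is uniformly invertible on $L^p_\df$. Taking $\lambda=z\alpha/\beta$ gives
$$R(\lambda)=(|\lambda|-\Delta)^{-1/2}L^{-1}(|\lambda|-\Delta)^{-1/2},$$
and \eqref{res} follows. The values $\alpha=0$ and $\alpha=1$ give the invertibility of $K$ and $M$. By Step 2, $M^{-1}\cP$ agrees on $L^2\cap L^p$ with the corresponding symmetric operator on $L^2$. Duality and interpolation give its bound on $L^r$.
\end{proof}

\begin{lem}\label{schauder}
If $w\in W^{1,p}_\df$ and $Kw\in L^p$, then $\|\nabla w\|_\cA\lesssim\|\nabla w\|_p^{1-\theta}\|Kw\|_p^\theta$.
\end{lem}

\begin{proof}
We iterate over scales, as is classical for Dini continuous coefficients. By homogeneity and dyadic scaling, it suffices to prove $\|\nabla w\|_\cA\lesssim1$ when $\|\nabla w\|_p+\|Kw\|_p\le1$. For $k\ge0$, let $\nu^k\in\mathcal C(\Lambda)$ be the mollification of $\nu$ at scale $2^{-k}$ by a nonnegative kernel. Since $0<\theta<1$, the numbers
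$$c_k=2^{k\theta}\big(\|\nu-\nu^k\|_p+2^{-k}\|\nabla\nu^k\|_p\big),\qquad e_k=c_k+c_{k+1}+2^{-k(1-\theta)}$$
satisfy $\sum e_k\lesssim1$. Let $K^k$ be the operator with coefficient $\nu^k$, and let $w^k\in\dot W^{1,p}_\df$ solve $K^kw^k=Kw$. Proposition \ref{resolv}, applied to $w^k$ and to its difference quotients, gives
$$
\|\nabla w^k\|_p\lesssim1,\qquad\|\nabla^2w^k\|_p\lesssim1+\big\||\nabla\nu^k|\,|\nabla w^k|\big\|_p\lesssim2^k .
$$
Thus $y_k=1+\|\nabla w^k\|_\cA$ is finite and $y_0\lesssim1$. Put $z^k=w^{k+1}-w^k$ and $d_k=\|\nabla z^k\|_\cA$, so that $y_{k+1}\le y_k+d_k$. The equation $K^{k+1}z^k=(K^k-K^{k+1})w^k$ and the bound on second derivatives give
$$
2^{k\theta}\|\nabla z^k\|_p\lesssim e_ky_k,\qquad
2^{k(\theta-1)}\|\nabla^2z^k\|_p\lesssim e_k(y_k+y_{k+1})\lesssim e_ky_k+d_k .
$$
By interpolation, $d_k\lesssim(e_ky_k)^{1-\theta}(e_ky_k+d_k)^\theta$, whence $d_k\lesssim e_ky_k$. Therefore $y_{k+1}\le(1+Ce_k)y_k$ and $\sup_ky_k\lesssim1$. Finally, $\|\nabla(w-w^k)\|_p\lesssim\|\nu-\nu^k\|_p\,y_k\to0$.
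\end{proof}

The next lemma is only needed for Theorem \ref{main}\,(iv).

\begin{lem}\label{Minv}
Assume in addition that $\|\varrho^{-1}-1\|_{\cA_q}\le\Lambda$, where $\frac1p+\frac1q>\frac1N$. Then $\|w\|_\cZ\lesssim\|Mw\|_\cZ$ for $w\in L^p_\df$ and for $w\in\cZ_\df$.
\end{lem}

\begin{proof}
By density and Proposition \ref{prod}\,(i) we may take $w\in L^p_\df$. Put $m=Mw$ and $a=\varrho^{-1}-1$. Since $\cQ m=0$, applying $M$ to both sides shows that
$$
w=\cP(\varrho^{-1}m)+\sum_kg_k,\qquad g_k=M^{-1}\cP\big(\varrho\,[\cQ,\Delta_ka]m\big).
$$
The first term is bounded by Proposition \ref{prod}\,(i). For $r$ close to $N$ we have $p'<r<p$ and $\frac1\ell:=\frac1r-\frac1p\le\frac1q$. Put $c_k=2^{kN/q}\|\Delta_ka\|_q$. By \eqref{c2} and Proposition \ref{resolv},
$$
\|g_k\|_r\lesssim c_k2^{-kN/\ell}\sum_j\min(1,2^{k-j})\|\Delta_jm\|_p\lesssim c_k2^{k(1-N/r)}\|m\|_\cZ .
$$
Hence $2^{l(\theta-1)}\|\Delta_lg_k\|_p\lesssim c_k2^{(l-k)(N/r-1)}\|m\|_\cZ$. We use one value $r<N$ when $l\le k$ and one value $r>N$ when $l>k$, and sum over $l$ and $k$.
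\end{proof}

\subsection{The non-stationary Stokes problem.}
We write the equation $\partial_t(Mw-H)+Kw=g$ in the integrated form
\begin{equation}\label{lin}
Mw(t)+\int_0^tKw\,ds=n_0+\int_0^tg\,ds+H(t),\qquad0<t<T .
\end{equation}

\begin{prop}\label{maxreg}
Let $n_0\in\cZ_\df$ and $g\in L^1_T(\cZ_\df)$.

{\rm(i)} If $\dv H=0$ and $[H]_T<\infty$, then \eqref{lin} has a unique solution $w=\mathcal U(n_0,g,H)$ in $L^1_T(W^{1,p}_\df)$, and
$$|w|_T\lesssim\|n_0\|_\cZ+\|g\|_{L^1_T(\cZ)}+[H]_T .$$

{\rm(ii)} There is $\eps_0>0$ with the following property. Let $\Theta$ be as in \eqref{mult}, with divergence free range and $\|\Theta'\|_{L^1_T(\cL(L^p))}\le\eps_0$. If a divergence free $w\in E_p(T)$ solves \eqref{lin} with $H=\Theta w$, then $|w|_T<\infty$.
\end{prop}

\begin{proof}
For $t>0$ let $\cW(t)=\frac1{2\pi i}\int e^{t\lambda}R(\lambda)\,d\lambda$, the integral being taken along the boundary of $\{|\arg\lambda|<\vartheta,\ |\lambda|>1/t\}$. The Laplace transform of $\cW$ is $R$, and $K\cW=-M\cW'$. From \eqref{res} and Lemma \ref{schauder} we get, for $i=0,1,2$,
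\begin{equation}\label{W}
\|\cW^{(i)}(t)h\|_p+t^\gamma\|\nabla\cW^{(i)}(t)h\|_\cA\lesssim t^{-i}\min\big(\|h\|_p,\ t^{-1/2}\|h\|_{\dot W^{-1,p}}\big).
\end{equation}

\emph{Uniqueness.} Let $w\in L^1_T(W^{1,p}_\df)$ be extended by zero, and put $n=Mw+\int_0^tKw$. Taking Laplace transforms gives
\begin{equation}\label{rep}
\int_0^tw\,ds=(\cW*n)(t):=\int_0^t\cW(t-s)n(s)\,ds .
\end{equation}
So the values of $n$ on $(0,T)$ determine $w$.

\emph{Existence.} Extend $g$ and $H$ by zero and put $w=\cW n_0+\cW*g+\partial_t(\cW*H)$. We bound $|w|_{T'}$ for all finite $T'$. Then $w$ has a Laplace transform in $W^{1,p}$, equal to $R(\lambda)(n_0+\hat g+\lambda\hat H)$, and \eqref{lin} follows.

Let $b(t)=\sum_j\min(1,2^{-j}t^{-1/2})\|\Delta_jn_0\|_p$. By \eqref{W}, the function $w_0=1_{t>0}\cW n_0$ satisfies
$$\|w_0(t)\|_p+t\|w_0'(t)\|_p+t^\gamma\|\nabla w_0(t)\|_\cA\lesssim b(t),\qquad t>0.$$
By Fubini's theorem, $[w_0]\lesssim\int_0^\infty t^{-\gamma}(\|w_0\|_p+t\|w_0'\|_p)dt$. As $\frac12<\gamma<1$,
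$$
|w_0|_{T'}\lesssim\int_0^\infty t^{-\gamma}b(t)\,dt\lesssim\sum_j2^{-2j(1-\gamma)}\|\Delta_jn_0\|_p=\|n_0\|_\cZ .
$$
The term $\cW*g$ is a superposition of time translates of such functions.

For the last term, use a smooth dyadic partition of unity on $(0,\infty)$ to write $\cW=\sum_k\cW_k$, with $\cW_k$ supported in $[2^{k-1},2^{k+1}]$. Then $\partial_t(\cW*H)=\sum_kw_k$ with $w_k=\cW_k'*H$. Both $\cW_k'$ and $\cW_k''$ have integral zero. So \eqref{W} gives, for $r\in\{1,\infty\}$,
\begin{equation}\label{wk}
\|w_k\|_{L^r(\R;L^p)}+2^k\|w_k'\|_{L^r(\R;L^p)}+2^{k\gamma}\|\nabla w_k\|_{L^r(\R;\cA)}\lesssim\omega_k,
\end{equation}
where $\omega_k=2^{-k}\int_{2^{k-1}}^{2^{k+1}}\|H(\cdot-s)-H\|_{L^r(\R;L^p)}\,ds$. For $r=1$ we deduce $|w_k|_{T'}\lesssim2^{-k\gamma}\omega_k$. Since $\sum_k2^{-k\gamma}\omega_k\lesssim[H]_T$, this proves (i).

\emph{Proof of {\rm(ii)}.} By (i), \eqref{mult} and a Neumann series, the same equation has a solution $\tilde w$ with $|\tilde w|_T<\infty$. Put $y=\int_0^t(w-\tilde w)$. As $w-\tilde w\in L^2_T(L^p)$, the seminorm $\langle y\rangle$ of $y$ in $C^{1/2}([0,T];L^p)$ is finite. We have $My'+Ky=\Theta y'$, so
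$$My+\int_0^tKy=H_1:=\int_0^t\Theta y'.$$
Integration by parts gives
$$H_1(t)-H_1(s)=\Theta(t)\big(y(t)-y(s)\big)-\int_s^t\Theta'(\tau)\big(y(\tau)-y(s)\big)d\tau,$$
whence $\langle H_1\rangle\le2\eps_0\langle y\rangle$. Extend $H_1$ by $0$ for $t<0$ and by $H_1(T)$ for $t>T$. By \eqref{rep}, $y=\sum_k\cW_k'*H_1$ on $(0,T)$. Now \eqref{wk} with $r=\infty$ gives
$$
\|y(t)-y(s)\|_p\lesssim\langle H_1\rangle\sum_k2^{k/2}\min(1,2^{-k}|t-s|)\lesssim\eps_0\langle y\rangle|t-s|^{1/2}.
$$
For small $\eps_0$ this forces $y=0$, that is, $w=\tilde w$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mom}.}

We first set up the Lagrangian problem. We then prove uniqueness, existence and regularity, in this order.

For Theorem \ref{main}, choose finite $q_i\ge p_i$ with $q_i>N$ and $\frac1{q_1}+\frac1{q_2}>\frac1N$, and let $p\ge\max(q_1,q_2)$. By Proposition \ref{prod}\,(i),
$$\|\rho_0h\|_\cZ\lesssim\|h\|_{\cZ_{q_2}} .$$
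In particular $\|m_0\|_\cZ\lesssim\|u_0\|_{\cZ_{p_2}}$. For Theorem \ref{mom}, choose $p>\max(N,p_1,p_2)$ and $q_1=q_2=p$, and ignore all the terms containing $f$.

In both cases $n_0:=(m_0,B_0)\in\cZ$. After enlarging $\Lambda$, the functions $\rho_0$, $\mu_0=\mu(\rho_0)$ and $\eta_0=\eta(\rho_0)$ belong to $\mathcal C(\Lambda)$. For a pair $U=(v,b)$ we now write
$$
\varrho U=(\rho_0v,b),\qquad MU=\cP(\varrho U),\qquad KU=-\cP\dv(\mu_0D_1v,\ \eta_0D_\kappa b).
$$
Proposition \ref{maxreg} applies to each component.

\subsection{Lagrangian formulation.}
Let $U=(v,b)\in E_p(T)$, with $\|\nabla v\|_{L^1_T(\cA)}$ small. Put
$$
X(t,y)=y+\int_0^tv(s,y)\,ds,\qquad A=\adj DX,\qquad S=\big(I+\cQ(A-I)\big)^{-1},
$$
where $\adj$ denotes the adjugate matrix. Since $\cA$ is an algebra,
$$\|A-I\|_{L^\infty_T(\cA)}\le\|\partial_tA\|_{L^1_T(\cA)}\lesssim\|\nabla v\|_{L^1_T(\cA)}.$$
Piola's identity $\dv(A\psi)=\tr(AD\psi)$ gives
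$$\nabla\cQ(A-I)\psi=\nabla^2\Delta^{-1}\tr\big((A-I)D\psi\big).$$
Hence $\cQ(A-I)$ has norm $O(\|A-I\|_\cA)$ on $L^r$ and $\dot W^{1,r}$ for $r=p,p'$, and also for the seminorm $\|\nabla\cdot\|_\cA$. Its transpose ${}^t(A-I)\cQ$ has the same bound on $\cA$, $L^p$ and $\dot W^{-1,p}$, hence on $\cZ$. So $S$ and its transpose $S^*$ are given by Neumann series on the respective spaces. These series also converge in the algebra $W^{1,1}(0,T;\cL(L^r))$. In all these norms $S-I$ and $S^*-I$ are Lipschitz functions of $\nabla v\in L^1_T(\cA)$. They vanish for $v=0$ and at $t=0$.

The relation $\psi=S\phi$ means $\cP\psi=\cP\phi$ and $\cQ(A\psi)=\cQ\phi$. Thus $S$ maps divergence free fields bijectively onto the fields satisfying $\dv(A\psi)=0$, with inverse $\cP$.

For a vector field $z$, define a matrix $\Gamma(z)$ by requiring
$$
\Gamma(z):\Xi=(\cQ S^*z)\cdot\big(\adj'(DX)[\Xi]\,v\big)\quad\text{for all matrices }\Xi,
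$$
where $\adj'$ is the differential of the polynomial map $\adj$. Then $\|\Gamma(z)\|_\cA\lesssim\|z\|_\cA\|v\|_\cA$. Let $G(U)=(G_1,G_2)$, where
\begin{align*}
G_1&=\big(\mu_0(DvA+{}^t(DvA))+b\otimes b\big)\,{}^t\!A+\Gamma(\rho_0v),\\
G_2&=\big(\eta_0(DbA+\kappa\,{}^t(DbA))+v\otimes b\big)\,{}^t\!A+\Gamma(b).
\end{align*}
Given $F\in L^1_T(\cZ)$, which we identify with the pair $(F,0)$, we consider the system
\begin{equation}\label{Lag}
\dv(Av)=\dv(Ab)=0,\qquad\cP S^*(\varrho U)(t)=n_0+\int_0^t\cP S^*\big(\dv G(U)+F\big)ds .
\end{equation}

\begin{lem}\label{equiv}
The pair $U$ solves \eqref{Lag} if and only if $(\rho,u,B)=(\rho_0,v,b)\circ X^{-1}$ is a strong solution of \eqref{sol} with $\rho f$ replaced by $F\circ X^{-1}$. In that case each $X(t)$ is admissible.
\end{lem}

\begin{proof}
We have $\partial_t\det DX=\dv(Av)=\det(DX)(\dv u)\circ X$, and the last identity also holds for $b$ and $B$. So the divergence constraints are equivalent, and they imply $\det DX=1$ and $A=(DX)^{-1}$. Assume that they hold. By Lemma \ref{comp}, $u,B\in E_p(T)$.

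Let $\mathcal T$ be the space of fields $\varphi\in L^\infty_T(W^{1,p'})$ with $\partial_t\varphi\in L^2_T(L^{p'})$ and $\varphi(T)=0$. Mollifying the test functions in space, one sees that each integral equation in \eqref{sol} or \eqref{Lag} is equivalent to its weak form with test functions in $\mathcal T_\df$. Since $v\in L^2_T(L^\infty)$, the map $\varphi\mapsto\psi=\varphi\circ X$ is a bijection from $\mathcal T_\df$ onto $\mathcal T_A=\{\psi\in\mathcal T:\dv(A\psi)=0\}$. The first equation of \eqref{sol} is therefore equivalent to
\begin{equation}\label{weak}
\int_0^T\!\!\!\int\Big(-\rho_0v\cdot\partial_t\psi+\big(G_1-\Gamma(\rho_0v)\big):D\psi\Big)=\langle m_0,\psi(0)\rangle+\int_0^T\langle F,\psi\rangle,\qquad\psi\in\mathcal T_A .
\end{equation}

Piola's identity reads $\dv(\adj(DX)\psi)=\det'(DX)[D\psi]$. Differentiating it with respect to $X$ in the direction $v$ gives
$$\dv\big(\adj'(DX)[Dv]\,\psi\big)={\det}''(DX)[D\psi,Dv].$$
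The right side is symmetric in $v$ and $\psi$. Hence
\begin{equation}\label{null}
\cQ(\partial_tA\,\psi)=\cQ\big(\adj'(DX)[D\psi]\,v\big),
\end{equation}
first for smooth functions and then by approximation. For $\psi=S\phi$ we obtain
$$\partial_t\psi=S\partial_t\phi-S\cQ\big(\adj'(DX)[D\psi]\,v\big).$$
It follows that $S$ is a bijection from $\mathcal T_\df$ onto $\mathcal T_A$, and that
$$-\int\rho_0v\cdot\partial_t\psi=-\int S^*(\rho_0v)\cdot\partial_t\phi+\int\Gamma(\rho_0v):D\psi .$$
So \eqref{weak} is the weak form of the first component of \eqref{Lag}. The same computation, with $b$ in place of $\rho_0v$, treats the second component.
\end{proof}

Identity \eqref{null} is what allows $p$ to be arbitrarily large: because of it, all the products in $G(U)$ take place in the algebra $\cA$.

In terms of $w=S^{-1}U$, system \eqref{Lag} says that $w$ is divergence free and solves \eqref{lin} with $g=\mathcal N(U)+\cP S^*F$ and $H=\mathcal H(U)$, where
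$$
\mathcal N(U)=\cP S^*\dv G(U)+KS^{-1}U,\qquad\mathcal H(U)=\cP(\varrho S^{-1}-S^*\varrho)U .
$$

\begin{prop}\label{fix}
There is $\delta=\delta(N,p,\Lambda)>0$ with the following property. Put $U_L=\mathcal U(n_0,\cP F,0)$ and assume that
$$\epsilon:=|U_L|_T+\|F\|_{L^1_T(\cZ)}\le\delta.$$
Then \eqref{Lag} has exactly one solution with $|U|_T\le2\delta$. It satisfies $|U|_T\le2\epsilon$ and $|U-U_L|_T\lesssim\epsilon^2$. Two such solutions with the same $n_0$ satisfy
\begin{equation}\label{stab}
|U^1-U^2|_T\lesssim\|F^1-F^2\|_{L^1_T(\cZ)} .
\end{equation}
If the assumption holds for two values of $T$, the two solutions agree on the shorter interval.
\end{prop}

\begin{proof}
Let $G_0=(\mu_0D_1v,\eta_0D_\kappa b)$. Then
\begin{align*}
\mathcal N(U)&=\cP(S^*-I)\dv G+\cP\dv(G-G_0)+K(S^{-1}-I)U,\\
\mathcal H(U)&=\cP\big(\varrho(S^{-1}-I)-(S^*-I)\varrho\big)U .
\end{align*}
Each term of $G-G_0$ contains either the factors $A-I\in L^\infty_T(\cA)$ and $DU\in L^1_T(\cA)$, or two factors $U\in L^2_T(\cA)$. Thus $\mathcal N(U)\in L^1_T(\cZ)$ as soon as $U\in E_p(T)$. For small $|U^i|_T$, the properties of $S$, together with \eqref{mult} and \eqref{L2}, give
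\begin{gather*}
\|\mathcal N(U^1)-\mathcal N(U^2)\|_{L^1_T(\cZ)}+[\mathcal H(U^1)-\mathcal H(U^2)]_T\lesssim\big(|U^1|_T+|U^2|_T\big)|U^1-U^2|_T,\\
|(S_1-S_2)w|_T\lesssim|U^1-U^2|_T\,|w|_T,\qquad\|(S_1^*-S_2^*)F\|_{L^1_T(\cZ)}\lesssim|U^1-U^2|_T\|F\|_{L^1_T(\cZ)} .
\end{gather*}
By Proposition \ref{maxreg}\,(i), system \eqref{Lag} is equivalent to $U=\Phi(U)$, where
$$
\Phi(U)=S\Big(U_L+\mathcal U\big(0,\ \mathcal N(U)+\cP(S^*-I)F,\ \mathcal H(U)\big)\Big).
$$
We have $\Phi(0)=U_L$ and
$$|\Phi(U^1)-\Phi(U^2)|_T\lesssim\big(\epsilon+|U^1|_T+|U^2|_T\big)|U^1-U^2|_T .$$
For small $\delta$, $\Phi$ is a $\frac12$-contraction of the ball of radius $2\delta$. It preserves the ball of radius $2\epsilon$ and is Lipschitz in $F$. This proves the estimates. The last assertion holds because the iterates $\Phi^n(0)$ commute with restriction in time.
\end{proof}

\subsection{Uniqueness.}
Let $(\rho^i,u^i,B^i)$, $i=1,2$, be two strong solutions with the same data. Take $p$ so large that both belong to $E_p$. Let $X^i$ be the flow of $u^i$ and let $U^i=(u^i,B^i)\circ X^i$. On a short interval $[0,T]$ the maps $X^i(t)$ are admissible. The equation $\partial_tDX^i=(Du^i\circ X^i)DX^i$ is then a linear differential equation in the algebra $\R+\cA$. Hence $U^i\in E_p(T)$, and $\|\nabla U^i\|_{L^1_T(\cA)}$ is small if $T$ is.

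By Lemma \ref{equiv}, $U^i$ solves \eqref{Lag} with $F^i=\rho_0\,(f\circ X^i)$. Thus $w^i=S_i^{-1}U^i\in E_p(T)$ solves \eqref{lin} with $g\in L^1_T(\cZ)$ and $H=\Theta w^i$, where $\Theta=M-\cP S_i^*\varrho S_i$. Proposition \ref{maxreg}\,(ii) gives $|w^i|_T<\infty$, and so $|U^i|_T<\infty$.

By Lemma \ref{time}, all the smallness conditions of Proposition \ref{fix} hold once $T$ is small enough. Moreover,
$$t^{-1/2}\|(X^1-X^2)(t)\|_\infty+\|\nabla(X^1-X^2)(t)\|_\infty\lesssim|U^1-U^2|_T.$$
Hence \eqref{stab} and \eqref{diff} give
$$
|U^1-U^2|_T\lesssim\Big(\|\sqrt t\,f\|_{L^1_T(\cA_{q_2})}+\|f\|_{L^1_T(\cZ_{q_2})}\Big)|U^1-U^2|_T .
$$
The two solutions therefore agree on a short interval.

Suppose that they agree on $[0,t_0]$. By \eqref{sol}, $\cP(\rho^iu^i)$ and $B^i$ are continuous with values in $\cZ$. By Proposition \ref{transp}, $\rho^i-1$ is continuous with values in $\cA_{q_1}$. The argument above can thus be restarted at $t_0$, and the solutions agree on their whole interval of existence. \qed

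\subsection{Existence.}
Choose $C_0$ so that $\|\rho_0\,(h\circ X)\|_\cZ\le C_0\|h\|_{\cZ_{q_2}}$ for all admissible $X$. Let $\cK$ be the closed ball of $L^1_T(\cZ)$ with centre $0$ and radius $C_0\|f\|_{L^1_T(\cZ_{q_2})}$. For $F\in\cK$,
$$
|U_L|_T+\|F\|_{L^1_T(\cZ)}\le|\mathcal U(n_0,0,0)|_T+C\|f\|_{L^1_T(\cZ_{q_2})} .
$$
By Lemma \ref{time}, this is at most $\delta$ when $T$ is small. Under the smallness assumption of (ii) we take $T=\infty$ in the definition of $\cK$. The assumption of Proposition \ref{fix} then holds on every finite interval, by Proposition \ref{maxreg}\,(i). In both cases each $F\in\cK$ gives a solution $U$ of \eqref{Lag} on $(0,T)$, with flow $X_F$. If $f=0$, Lemma \ref{equiv} ends the proof.

In general, consider the map $F\mapsto\rho_0\,(f\circ X_F)$ from $\cK$ to itself. The maps $X_F(t)$ are admissible, $X_F(0)$ is the identity, and $\|X_F(t)-X_F(s)\|_\infty\lesssim|t-s|^{1/2}$ by \eqref{L2}. By Ascoli's theorem, Lemma \ref{comp} and dominated convergence in time, our map has relatively compact range. It is continuous by \eqref{stab} and the same lemma. Schauder's theorem gives a fixed point, and Lemma \ref{equiv} turns it into a strong solution. This solution satisfies
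$$\|(u,B)\|_{L^2_T(\cA)}+\|\nabla(u,B)\|_{L^1_T(\cA)}\lesssim\delta,$$
also when $T=\infty$. Theorem \ref{mom} and parts (i)--(iii) of Theorem \ref{main} are proved. \qed

\subsection{Regularity.}\label{reg}
Let $p_1\le p_2$. If $p_2>N$ we take $q_1\le q_2=p=p_2$. Otherwise we take $q_1=q_2=p\in(N,2N)$. Consider the property
$$
(P_r)\qquad u,B\in C_b([0,T);\cZ_r),\qquad\partial_tu,\ \partial_tB,\ \nabla^2u,\ \nabla^2B\in L^1_T(\cZ_r).
$$

\subsubsection*{The exponent $p$.}
Let $m=\cP(\rho u)$. By Proposition \ref{transp}, $\rho-1\in C_b([0,T);\cA_{q_1})$. By \eqref{sol}, $\partial_tm$ and $\partial_tB$ belong to $L^1_T(\cZ)$. Proposition \ref{prod}\,(i) shows that multiplication maps $\cA\times\cZ_{q_1}$ into $\cZ_{q_1}\subset\cZ$. In particular $\partial_t\rho=-u\cdot\nabla\rho\in L^2_T(\cZ_{q_1})$. If $\delta_\tau$ denotes the difference quotient in time, then
$$
\cP(\rho\,\delta_\tau u)=\delta_\tau m-\cP\big(u(\cdot+\tau)\,\delta_\tau\rho\big).
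$$
As $\tau\to0$, the right side converges in $L^1_{loc}([0,T);\cZ)$ to $\partial_tm-\cP(u\,\partial_t\rho)\in L^1_T(\cZ)$. Lemma \ref{Minv}, with $\varrho=\rho(t)$, shows that $u\in L^\infty_T(\cZ)$, that $\delta_\tau u$ is a Cauchy family, and that $\partial_tu\in L^1_T(\cZ)$. This is $(P_p)$.

Letting $t\to0$ we get $\cP(\rho_0u(0))=\cP(\rho_0u_0)$, so $u(0)=u_0$ by the same lemma. The momentum equation becomes
\begin{equation}\label{noncons}
\cP(\rho h)=\cP\dv\big(\mu(\rho)D_1u+B\otimes B\big),\qquad h=\partial_tu+\dv(u\otimes u)-f .
\end{equation}

\subsubsection*{Lowering the exponent.}
Let $p_2\le N$. We show that $(P_r)$ implies $(P_s)$ whenever $p_2\le s<r\le p$ and $\frac1\ell:=\frac1s-\frac1r\le\frac1p$. Finitely many such steps give $(P_{p_2})$.

These exponents satisfy the assumptions of Proposition \ref{prod}\,(ii) and (iii). Hence all quadratic expressions in $(u,B)$ belong to $L^1_T(\cA_s)$, and $h\in L^1_T(\cZ_r)$. By Proposition \ref{transp}, $\rho-1\in L^\infty_T(\cA_s)$. We apply $\Delta_j$ to \eqref{noncons}, move $\rho$ and $\mu(\rho)$ to the left by Proposition \ref{prod}\,(ii), and divide by $\rho$. With $u_j=\Delta_ju$ and $\nu=\mu(\rho)/\rho$, we get
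\begin{equation}\label{Rj}
\partial_tu_j-\nu\Delta u_j=R_j,\qquad\sum_j2^{j(N/s-1)}\|R_j\|_{L^1_T(L^s)}<\infty .
\end{equation}
Let $\nu^j$ be the spatial mollification of $\nu$ at scale $2^{-j}$. As $\ell\ge p$, we have $\|\nu-\nu^j\|_\ell+2^{-j}\|\nabla\nu^j\|_\ell\lesssim2^{-jN/\ell}$. By H\"older's inequality and $(P_r)$, the functions
$$\tilde R_j:=\partial_tu_j-\dv(\nu^j\nabla u_j)=R_j+(\nu-\nu^j)\Delta u_j-\nabla\nu^j\cdot\nabla u_j$$
satisfy the same summability condition as $R_j$. The evolution operators of $\partial_t-\dv(\nu^j\nabla)$ are contractions on every Lebesgue space, so $u_j$ is continuous with values in $L^s$.

We now use the inequality $\int|\nabla g|^2|g|^{s-2}\gtrsim2^{2j}\int|g|^s$, valid for $1<s<\infty$ and real $g$ with frequencies of size $2^j$ (Danchin \cite[Appendix]{Da}). The $L^s$ energy estimate for each component of $u_j$ yields
$$
\|u_j\|_{L^\infty_T(L^s)}+2^{2j}\|u_j\|_{L^1_T(L^s)}\lesssim\|\Delta_ju_0\|_s+\|\tilde R_j\|_{L^1_T(L^s)} .
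$$
Summing over $j$, and using \eqref{Rj} for $\partial_tu$, gives $(P_s)$ for $u$. The proof for $B$ is the same, with $(1,\eta(\rho))$ in place of $(\rho,\mu(\rho))$.

Finally, multiplication by $\rho(t)$ is uniformly bounded on $\cZ_{p_2}$. This follows from Proposition \ref{prod}\,(i) if $p_2>N$, and from (ii) with $s=r=p_2$ otherwise. Hence
$$\nabla\Pi=\dv\big(\mu(\rho)D_1u+B\otimes B\big)-\rho h\in L^1_T(\cZ_{p_2}).$$
The assertion on $a$ is Proposition \ref{transp}. The proof of Theorem \ref{main} is complete. \qed

\section{Proof of Theorem \ref{sharp}.}

\subsection{Non-existence.}
Decreasing $p_2$ if necessary, we may assume that $\frac1{p_1}+\frac1{p_2}=\frac1N$. Put
$$\Sigma(m)=\sum_{j\ge0}2^{-j}\|\Delta_jm\|_\infty.$$
If a strong solution exists, then \eqref{sol} shows that $m_0\in L^p+\cZ_p$ for some $p>N$, so $\Sigma(m_0)<\infty$. For $\rho_0=1+c$ we have $m_0=u_0+\cP(cu_0)$, and $\Sigma(u_0)<\infty$. It is therefore enough to find $c\in\cA_{p_1}$ and a divergence free $u_0\in\cZ_{p_2}\cap L^\ell$ with $\Sigma(\cP(cu_0))=\infty$. Both can then be multiplied by small constants.

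Suppose that there is no such pair. By the uniform boundedness principle,
$$\Sigma(\cP(cu_0))\lesssim\|c\|_{\cA_{p_1}}\big(\|u_0\|_{\cZ_{p_2}}+\|u_0\|_\ell\big).$$
Apply this to $c(2^J\cdot)$ and $2^Ju_0(2^J\cdot)$, and let $J\to\infty$. Since $\ell<N$, we obtain
$$\|\cP(cu_0)\|_{\dot B^{-1}_{\infty,1}}\lesssim\|c\|_{\cA_{p_1}}\|u_0\|_{\cZ_{p_2}} .$$
Let $\phi_1,\phi_2$ be Schwartz functions with compact spectrum, and take
$$c=\phi_1\cos(nx_1),\qquad u_0=n^{-1}(-\partial_2,\partial_1,0,\dots,0)\big(\phi_2\sin(nx_1)\big).$$
Then $cu_0$ is the sum of $\frac12\phi_1\phi_2e_2$ and of terms with frequencies near $\pm2ne_1$. For large $n$,
$$\|c\|_{\cA_{p_1}}\lesssim n^{N/p_1}\|\phi_1\|_{p_1},\qquad\|u_0\|_{\cZ_{p_2}}\lesssim n^{N/p_2-1}\|\phi_2\|_{p_2}.$$
Letting $n\to\infty$ gives $\|\cP(\phi_1\phi_2e_2)\|_{\dot B^{-1}_{\infty,1}}\lesssim\|\phi_1\|_{p_1}\|\phi_2\|_{p_2}$. Every $g\in L^N$ factors as $\phi_1\phi_2$ with $\|\phi_1\|_{p_1}\|\phi_2\|_{p_2}=\|g\|_N$. By density and Fatou's lemma,
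$$\|\cP(ge_2)\|_{\dot B^{-1}_{\infty,1}}\lesssim\|g\|_N\qquad\text{for all }g\in L^N .$$

This is false. Take $g=\sum_{j=1}^J2^jg_0(2^j(x-y_j))$, where $g_0\in\mathcal S$ and $\Delta_0\cP(g_0e_2)\ne0$. If the points $y_j$ are far enough apart, the left side is $\gtrsim J$ and the right side is $\lesssim J^{1/N}$. \qed

\subsection{Non-uniqueness.}
The assumptions imply $p_2>N$, and we take $p=p_2$. We look for a force of the form $f=\rho_0^{-1}\nabla\pi$, so that the fluid at rest is a solution. For a moving fluid,
\begin{equation}\label{force}
\cP(\rho f)=\cP(r\nabla\pi),\qquad r=\frac\rho{\rho_0}-1 .
\end{equation}
We shall choose $\pi$ so that $r\nabla\pi$ is close to a prescribed field $g$, and let $g$ drive the second solution.

\subsubsection*{The density.}
Since $N/p_1<2-\theta$, we can fix $\alpha\in(0,1-\theta)$ with $1+\alpha>N/p_1$. Put
$$d=\frac4{1-\alpha-\theta},\qquad k=d+\frac4\alpha .$$
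Let $\chi\in C_c^\infty$ be even and equal to $1$ on the unit ball. For $0<\eps\le1$ set
$$
\rho_0=e^h,\qquad h(x)=\eps\chi(x)\sum_{i=1}^2\sum_{l\ge0}2^{-l(1+\alpha)}\cos(2^lx_i).
$$
Then $a_0$ has compact support and is $O(\eps)$ in $C^{1+\alpha}$, hence in $\cA_{p_1}$. In the unit ball $h$ depends only on $x_1,x_2$, and
$$\partial_ih=-\eps\,\omega(x_i)\quad(i=1,2),\qquad\omega(s)=\sum_{l\ge0}2^{-l\alpha}\sin(2^ls).$$

\subsubsection*{The approximate solution.}
Let $\psi(x)=\prod_i\psi_0(x_i)$, where $\psi_0\in C_c^\infty(\R)$ is even, nonincreasing on $\R_+$ and equal to $1$ near $0$. We take its support so small that $\psi$ is supported in the unit ball. Put
$$
g(t,x)=t^{k-3/2}(-\partial_2\psi,\partial_1\psi,0,\dots,0)(x/\sqrt t),
$$
$$
u_*(t)=\int_0^te^{\mu(1)(t-s)\Delta}g(s)\,ds,\qquad\xi_*(t)=\int_0^tu_*\,ds .
$$
By scaling, $\|g(t)\|_\cZ\lesssim t^{k-1}$ and $\xi_*(t,x)=t^{k+1/2}\xi_*(1,x/\sqrt t)$. By Proposition \ref{maxreg} with constant coefficients, $|u_*|_t+\|\partial_tu_*\|_{L^1_t(\cZ)}\lesssim t^k$.

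The component $g^1$ is odd in $x_2$, nonnegative for $x_2>0$, and vanishes near $x_2=0$. By positivity of the Dirichlet heat kernel of a half-space, $\xi_*^1>0$ for $x_2>0$. The same holds for $-g^2$ and $-\xi_*^2$ with respect to $x_1$. Hence there is $c_0>0$ such that
\begin{equation}\label{low}
|\xi^i_*(t,x)|\ge2c_0t^{k+1/2}\quad\text{on the support of }g^i(t),\qquad i=1,2 .
\end{equation}

For small $T\le1$, let $\cK$ be the closed convex set of $F\in L^1_T(\cZ)$ which are odd in $x$ and satisfy
$$\|F-g\|_{L^1_t(\cZ)}\le t^{k+1}\quad\text{for all }t\le T.$$
It contains $g$. For $F\in\cK$, let $(v,b)$ be the solution given by Proposition \ref{fix} with $n_0=0$. By uniqueness and symmetry, $b=0$ and $v$ is odd. For $t\le T$ we have $|v|_t\lesssim t^k$ and $|v-v_L|_t\lesssim t^{2k}$, where $U_L=(v_L,0)$. The difference $v_L-u_*$ solves \eqref{lin} with $n_0=H=0$ and source
$$\cP\Big(F-g-(\rho_0-1)\partial_tu_*+\dv\big((\mu_0-\mu(1))D_1u_*\big)\Big).$$
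Thus $|v-u_*|_t\lesssim(\eps+t)t^k$. By \eqref{L2}, the displacement $\zeta(t,x)=x-X^{-1}(t,x)$ satisfies
$$
\|\zeta(t)\|_{W^{1,\infty}}\lesssim t^k,\qquad\|\zeta(t)-\xi_*(t)\|_\infty\lesssim(\eps+t)t^{k+1/2},
$$
with constants independent of $\eps$. We now fix any sufficiently small $\eps$, on which constants may depend from now on. For small $T$, \eqref{low} gives $|\zeta^i|\ge c_0t^{k+1/2}$ on the support of $g^i(t)$. Therefore the functions $\beta_i=g^i/\zeta^i$, extended by zero, are supported in the unit ball and satisfy $\|\beta_i(t)\|_{W^{1,\infty}}\lesssim t^{-3}$.

\subsubsection*{The resonance.}
Let $n=n(t)$ be the power of $2$ in $[t^{-d},2t^{-d})$. Our choice of $d$ and $k$ gives
\begin{equation}\label{n}
n^{\alpha+\theta-1}+(nt^k)^\alpha\lesssim t^4 .
\end{equation}
Define
$$
\pi=-\frac2\eps\,n^{\alpha-1}\sum_{i=1}^2\beta_i\cos(nx_i).
$$
Interpolating between $L^p$ and $\dot W^{1,p}$, we get
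\begin{equation}\label{pi}
\|\pi(t)\|_\cA\lesssim n^{\alpha+\theta-1}t^{-3}\lesssim t .
\end{equation}
With $\rho=\rho_0\circ X^{-1}$, Taylor's formula gives, in the unit ball,
$$r=e^{h(x-\zeta)-h(x)}-1=\eps\sum_{j=1}^2\zeta^j\omega(x_j)+O(t^{k(1+\alpha)}).$$
Consequently
\begin{equation}\label{reson}
r\nabla\pi=2n^\alpha\sum_{i,j=1}^2\beta_i\zeta^j\,\omega(x_j)\sin(nx_i)\,e_i+O\Big(t^{k-3}\big(n^{\alpha-1}+(nt^k)^\alpha\big)\Big).
\end{equation}
The remainder is supported in the unit ball, so it is $O(t^{k+1})$ in $\cZ$ by \eqref{n}.

Since $n$ is a power of $2$, every nonzero frequency $2^l\pm n$ has modulus at least $n/2$. Hence
$$
\omega(x_j)\sin(nx_i)=\tfrac12n^{-\alpha}\delta_{ij}+\partial_i\Phi_{ij},\qquad n\|\Phi_{ij}\|_\infty+\|\partial_i\Phi_{ij}\|_\infty\lesssim1 .
$$
The constant terms contribute $\sum_i\beta_i\zeta^ie_i=g$ to \eqref{reson}. For the others we write
$$\beta_i\zeta^j\partial_i\Phi_{ij}=\partial_i(\beta_i\zeta^j\Phi_{ij})-\Phi_{ij}\,\partial_i(\beta_i\zeta^j).$$
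The first term is $O(t^{k-3})$ in $L^p$ and $O(t^{k-3}/n)$ in $\dot W^{-1,p}$. The second is $O(t^{k-3}/n)$ in $L^1\cap L^p$. So both are $O(t^{k-3}n^{\theta-1})$ in $\cZ$, and \eqref{n} yields
$$\|r\nabla\pi-g\|_\cZ\lesssim t^{k+1}.$$
Also, $g\circ X-g$ is supported in a fixed ball and is $O(t^{2k-2})=O(t^{k+1})$ uniformly. By Lemma \ref{comp}, the odd field
$$\mathcal F(F)=(r\nabla\pi)\circ X$$
satisfies $\|\mathcal F(F)-g\|_{L^1_t(\cZ)}\lesssim t^{k+2}$. Thus $\mathcal F$ maps $\cK$ into itself if $T$ is small.

\subsubsection*{Conclusion.}
Let $(F_m)$ be a sequence in $\cK$. By Ascoli's theorem, the flows $X_m$ converge locally uniformly along a subsequence. For each $t>0$, the functions $\zeta_m$, $r_m$ and $\pi_m$ then converge uniformly on the unit ball, and $\nabla\pi_m$ is bounded. So $\mathcal F(F_m)(t)$ converges weak-$*$ in $L^\infty$, with supports in a fixed ball. Such a sequence converges in $\cZ$: each dyadic block converges in $L^p$, and the $j$-th block is bounded by $C(t)\min(1,2^{jN/p'})$. Since $\|\mathcal F(F_m)(t)\|_\cZ\lesssim t^{k-1}$, the subsequence converges in $L^1_T(\cZ)$. Thus $\mathcal F(\cK)$ is relatively compact. The same argument, combined with \eqref{stab}, shows that $\mathcal F$ is continuous.

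Let $F$ be a fixed point given by Schauder's theorem, and let $f=\rho_0^{-1}\nabla\pi$ with the corresponding $\pi$. By \eqref{pi} and Proposition \ref{prod}\,(i), $\|f(t)\|_\cZ\lesssim t$. As $f(t)$ is odd and supported in the unit ball, we also have $\|\Delta_jf(t)\|_p\lesssim2^{j(1+N/p')}t$ for $j\le0$. Hence $f$ is $O(T)$ in $L^\infty_T(\cZ\cap\dot B^{\theta-2}_{p,1})$, and $T$ can be taken as small as we wish.

The triple $(\rho_0,0,0)$ is a strong solution, because $\rho_0f$ is a gradient. By \eqref{force} and Lemma \ref{equiv}, so is $(\rho_0,v,0)\circ X^{-1}$. They are distinct, since $\zeta(t)\ne0$ for every $t>0$. The argument of Section \ref{reg} applies to every strong solution in $E_p(T)$, so both have the stated regularity. \qed

\end{document}
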